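\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]

\title{Proof of Zhou's conjectures on the log-concavity\\ and unimodality of Garvan's $k$-ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_k(m,n)$ count the partitions of $n$ with Garvan $k$-rank $m$, so that $k=1$ gives the crank and $k=2$ gives the rank. Mao, Shi and Zhu recently proved that
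$A_k(m,n)^2>A_k(m-1,n)A_k(m+1,n)$ for $|m|\le n-k-71$ and $k\in\{1,2\}$.
Zhou conjectured that $(A_k(m,n))_{|m|\le n-k-71}$ is log-concave for every $k$, made a companion conjecture on unimodality, and verified both by computer for $k\le10$ and $n\le1000$.
We prove the strict inequality for every $k\ge3$, provided that $n\ge993$ or $5k+|m|\ge55$. In particular, it holds without exception for $k\ge11$. Together with the known cases, our results settle both conjectures.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 05A17, 05A20, 11P82.

\smallskip
\noindent\textbf{Keywords.} Integer partitions; $k$-rank; log-concavity; unimodality; partial theta functions.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{partition} of $n$ is a weakly decreasing sequence of positive integers with sum $n$, and $p(n)$ is the number of such sequences. Dyson~\cite{Dyson} defined the \emph{rank} of a partition as its largest part minus its number of parts. Atkin and Swinnerton-Dyer~\cite{ASD} showed that the rank accounts for Ramanujan's congruences for $p(n)$ modulo $5$ and $7$. The \emph{crank} of Andrews and Garvan~\cite{AG} accounts for the congruence modulo $11$ as well.

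Garvan~\cite{Garvan} placed the two statistics in an infinite family. For $k\ge1$ and $m\in\mathbb Z$, define $A_k(m,n)$ by
\begin{equation}\label{eq:gf}
\sum_{n\ge0}A_k(m,n)q^n=\frac1{(q;q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j((2k-1)j-1)/2+|m|j}(1-q^j),
\end{equation}
where $(q;q)_\infty=\prod_{j\ge1}(1-q^j)$. For $n\ge2$, the numbers $A_1(m,n)$ and $A_2(m,n)$ count the partitions of $n$ with crank $m$ and with rank $m$. For $k\ge3$, Garvan proved that $A_k(m,n)$ counts the partitions of $n$ with at least $k-1$ successive Durfee squares and with \emph{$k$-rank} $m$. In particular, these numbers are nonnegative.

A finite sequence $(x_m)$ of nonnegative numbers is \emph{unimodal} if it first weakly increases and then weakly decreases. It is \emph{log-concave} if $x_m^2\ge x_{m-1}x_{m+1}$ at every interior index. The sequence $(A_k(m,n))_{|m|\le n-k}$ was shown to be unimodal by Ji and Zang~\cite{JZ} for $k=1$ and $n\ge44$, and by Bringmann, Man and Rolen~\cite{BMR} for $k=2$ and $n\ge39$. Liu and Zhou~\cite{LZ} proved unimodality for each fixed $k$ and all sufficiently large $n$.

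Log-concavity for the crank and the rank was conjectured by Bringmann, Jennings-Shaffer and Mahlburg~\cite{BJM} and by Ji and Zang~\cite{JZ}. It was recently established by Mao and Shi~\cite{MS} and by Mao, Shi and Zhu~\cite{MSZ}. The latter paper gives the following strict form.

\begin{theorem}[\cite{MSZ}, Theorem 1.3]\label{thm:MSZ}
If $k\in\{1,2\}$, $n\ge72$ and $|m|\le n-k-71$, then
\begin{equation}\label{eq:main}
A_k(m,n)^2>A_k(m-1,n)A_k(m+1,n).
\end{equation}
\end{theorem}

Zhou~\cite{Zhou} predicted that the whole family behaves in the same way.

\begin{conjecture}[\cite{Zhou}, Conjecture 1.3]\label{conj:lc}
For all $k\ge1$ and $n\ge k+71$, the sequence $(A_k(m,n))_{|m|\le n-k-71}$ is log-concave.
\end{conjecture}

\begin{conjecture}[\cite{Zhou}, Conjecture 1.1]\label{conj:uni}
Let $n_2=39$, $n_3=10$, and $n_k=k+1$ for $k\ge4$. For all $k\ge2$ and $n\ge n_k$, the sequence $(A_k(m,n))_{|m|\le n-k}$ is unimodal.
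\end{conjecture}

Zhou verified both conjectures with Mathematica for $k\le10$ and $n\le1000$; see \cite[Section~1.2]{Zhou}. He proved Conjecture~\ref{conj:lc} when $n$ exceeds an unspecified bound depending on $k$. He also proved \eqref{eq:main} for $n\ge142+2k$ and $n/2-2k+2\le|m|\le n-k-71$. To our knowledge, neither conjecture was known in full for any $k\ge3$.

Our main result extends \eqref{eq:main} to all $k\ge3$, with a threshold that does not depend on $k$.

\begin{theorem}\label{thm:strict}
Let $k\ge3$ and $|m|\le n-k-71$. If $n\ge993$ or $5k+|m|\ge55$, then
\[
A_k(m,n)^2>A_k(m-1,n)A_k(m+1,n).
\]
In particular, for $k\ge11$ this holds whenever $|m|\le n-k-71$.
\end{theorem}

\begin{theorem}\label{thm:uni}
Let $k\ge3$, and suppose that $n\ge993$ or $k\ge11$. Then $A_k(m,n)\ge A_k(m+1,n)$ for $0\le m\le n-k-1$.
\end{theorem}

The cases with $k\ge3$ that these theorems omit all lie in the range of Zhou's computation.

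\begin{corollary}\label{cor:conj}
Conjectures~\ref{conj:lc} and~\ref{conj:uni} are true.
\end{corollary}

The only numerical work in the proofs of Theorems~\ref{thm:strict} and~\ref{thm:uni} is the evaluation of explicit elementary expressions and some arithmetic with $p(0),\dots,p(100)$. Corollary~\ref{cor:conj} relies in addition on the known cases $k\le2$ and on Zhou's computation, which we have not repeated. We do not claim strictness on the finite set $3\le k\le10$, $n\le992$, $|m|\le54-5k$.

Several ingredients are taken from \cite{MS,MSZ}: the entire function that approximates $p(n)$, the division of the range at a multiple of $\sqrt n$, the telescoping bound for tails, and the pairing of consecutive terms when $m$ is large. Their treatment of small $m$ does not extend to $k\ge3$, because the integral representation in \cite[Lemma~2.2]{MSZ} requires $(2k-1)/3\le1$. Moreover, $k$ may now be as large as a multiple of $\sqrt n$, and then the limiting profile is no longer the logistic density. We compare $A_k(m,n)$ with a partial theta function instead. Such functions are expanded asymptotically in \cite{LZ,Zhou,BMR}. Here we keep the function intact and bound it from below by the minimum principle for the heat equation.

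Section~\ref{sec:prelim} collects estimates for the smooth approximation and reduces \eqref{eq:main} to a linear inequality. Section~\ref{sec:central} proves this inequality when $5k+m$ is at most about $\frac53\sqrt n$, and Section~\ref{sec:outer} treats the complementary range. The main results are deduced in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c=\pi^2/6$, $p(0)=1$, and $p(r)=0$ for $r<0$.

\subsection{The smooth approximation}

With $\mu=2\sqrt{ct}$, define the entire function
\begin{equation}\label{eq:b}
b(t)=\frac1{\sqrt3}\sum_{i\ge0}\frac{(i+1)(4c)^{i+1}}{(2i+3)!}\,t^i
=\frac{e^{\mu}(1-1/\mu)+e^{-\mu}(1+1/\mu)}{4\sqrt3\,t}.
\end{equation}
This is $B(t+\frac1{24})$ in the notation of \cite{MSZ}. Comparing coefficients gives $tb''+\frac52b'=cb$, and hence
\begin{equation}\label{eq:ode}
t\,b^{(r+2)}(t)+\left(r+\tfrac52\right)b^{(r+1)}(t)=c\,b^{(r)}(t)\qquad(r\ge0).
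\end{equation}
For $t>0$, put
\[
\beta_r(t)=\frac{b^{(r+1)}(t)}{b^{(r)}(t)},\qquad \vartheta(t)=1-\frac{\beta_2(t)}{\beta_1(t)}.
\]

\begin{lemma}\label{lem:beta}
For each $r\ge0$ there are positive numbers $z_{r,i}$ with $\sum_i1/z_{r,i}<\infty$ such that
\begin{equation}\label{eq:product}
b^{(r)}(t)=b^{(r)}(0)\prod_{i\ge1}\left(1+\frac t{z_{r,i}}\right)\qquad(t\in\mathbb C).
\end{equation}
For $t>0$, the function $\beta_r$ is positive and decreasing, and
\begin{gather}
0<\beta_r-\beta_{r+1}=-\frac{\beta_r'}{\beta_r}\le\frac1{2t},\label{eq:gap}\\
\beta_r(t\beta_r+r+2)\le c\le\beta_r\left(t\beta_r+r+\tfrac52\right),\label{eq:quad}\\
\sqrt{\frac ct}-\frac{2r+5}{4t}\le\beta_r\le\sqrt{\frac ct},\label{eq:size}\\
\frac{\beta_2}{2c}\le\vartheta\le\min\left(\frac29,\frac1{2t\beta_1}\right).\label{eq:theta}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:b}, $b^{(r)}(t)$ is a positive multiple of $\mu^{-r-3/2}I_{r+3/2}(\mu)$. Thus \eqref{eq:product} is the product formula for Bessel functions \cite[(10.21.15)]{DLMF}. It shows that $\beta_r(t)=\sum_i(t+z_{r,i})^{-1}$ is positive and has negative derivative.

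By Poisson's integral \cite[(10.32.2)]{DLMF}, $b^{(r)}(t)$ is also a positive multiple of $\int_{-1}^1(1-u^2)^{r+1}e^{\mu u}\dd u$. Hence $\sqrt{t/c}\,\beta_r(t)$ is the mean of $u$ with respect to the weight $(1-u^2)^{r+1}e^{\mu u}$. The derivative of this mean in $\mu$ is a variance, so $\sqrt t\,\beta_r(t)$ increases. This proves \eqref{eq:gap}.

Equation \eqref{eq:ode} reads $c/\beta_r=t\beta_{r+1}+r+\frac52$. Together with \eqref{eq:gap} it gives \eqref{eq:quad}. In particular $(t\beta_r)^2\le ct\le(t\beta_r+\frac{2r+5}4)^2$, which is \eqref{eq:size}. Finally,
\[
\frac{c\,\vartheta}{\beta_2}=\frac c{\beta_2}-\frac c{\beta_1}=1-t(\beta_2-\beta_3)\in\left[\tfrac12,1\right],
\qquad \frac c{\beta_2}\ge\frac92.
\]
These relations and \eqref{eq:gap} give \eqref{eq:theta}.
\end{proof}

For $v>0$, let
\[
E(v)=\frac{e^{\sqrt{cv}}}{8v}.
\]
Differentiation shows that $E$ is convex, and increasing for $v\ge3$.

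\begin{lemma}\label{lem:p}
If $r\ge1$ is an integer and $v\ge\max(r,7)$, then
\[
\left|p(r)-b\left(r-\tfrac1{24}\right)\right|\le E(v),\qquad p(r)\le\frac{e^{2\sqrt{cv}}}{4\sqrt3\,v}.
\]
\end{lemma}

\begin{proof}
Let $t=r-\frac1{24}$. By \cite[Lemma~2.4 and (2.5)]{BMR},
\[
\left|p(r)-\frac{e^\mu(1-1/\mu)}{4\sqrt3\,t}\right|\le E(t),\qquad p(r)\le\frac{e^\mu}{4\sqrt3\,t}.
\]
The second assertion follows because $e^\mu/t$ increases for $t\ge1/c$. The first error is at most $E(t)+W(t)$, where $W(t)=e^{-\mu}(1+1/\mu)/(4\sqrt3\,t)$. If $r\le6$, then $E(t)<0.49$ and $W(t)<0.02$, whereas $E(7)>0.53$. If $r\ge7$, then $E(r)-E(t)\ge E'(6)/24>10^{-3}>W(t)$.
\end{proof}

\subsection{A linear criterion}

From now on $k\ge3$ and $m\ge0$. Put
\[
a=k-\tfrac12\ge\tfrac52,\qquad s_j=n-aj^2-\left(m-\tfrac12\right)j,\qquad s=s_1=n-k+1-m.
\]
The $s_j$ are integers, and \eqref{eq:gf} gives
\begin{equation}\label{eq:coeff}
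A_k(m,n)=\sum_{j\ge1}(-1)^{j-1}\bigl(p(s_j)-p(s_j-j)\bigr).
\end{equation}
We also have
\begin{equation}\label{eq:steps}
s_j-s_{j+1}=(2j+1)a+m-\tfrac12\ge5j+2.
\end{equation}
The condition $m\le n-k-71$ is equivalent to $s\ge72$, and we assume it until the end of Section~\ref{sec:outer}.

For a real parameter $\gamma$, define
\begin{align*}
C_j&=e^{-\gamma}\bigl(p(s_j+j)-p(s_j)\bigr)-2\bigl(p(s_j)-p(s_j-j)\bigr)+e^{\gamma}\bigl(p(s_j-j)-p(s_j-2j)\bigr),\\
S(\gamma)&=\sum_{j\ge1}(-1)^jC_j.
\end{align*}

\begin{lemma}\label{lem:criterion}
If $S(\gamma)>0$ for some $\gamma$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Let $A^*=\sum_{j\ge1}(-1)^{j-1}(p(s_j+j)-p(s_j))$. By \eqref{eq:coeff},
\[
S(\gamma)=2A_k(m,n)-e^{-\gamma}A^*-e^\gamma A_k(m+1,n).
\]
We claim that $A^*\ge A_k(m-1,n)$. For $m\ge1$ this is an equality. For $m=0$, the difference $A^*-A_k(-1,n)$ is the coefficient of $q^n$ in
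\[
\frac1{(q;q)_\infty}\sum_{j\in\mathbb Z}(-1)^j\left(q^{aj^2-j/2}-q^{aj^2-3j/2}\right).
\]
By Jacobi's triple product identity, it equals $G_{k-1}(n)-G_{k-2}(n)$, where $G_i(n)$ counts the partitions of $n$ into parts not congruent to $0,\pm i$ modulo $2k-1$. For $1\le i\le k-1$, Gordon's theorem~\cite{Gordon} states that $G_i(n)$ also counts the partitions $\lambda$ of $n$ with $\lambda_l-\lambda_{l+k-2}\ge2$ for all $l$ and with at most $i-1$ parts equal to $1$. Thus $G_{k-1}(n)\ge G_{k-2}(n)$, and the claim follows.

If $S(\gamma)>0$, we conclude that
\[
2A_k(m,n)>e^{-\gamma}A_k(m-1,n)+e^\gamma A_k(m+1,n)\ge2\sqrt{A_k(m-1,n)A_k(m+1,n)}.\qedhere
\]
\end{proof}

We next replace $p$ by $b$. For $y$ in the interval $I=[m-\frac32,m+\frac32]$, set
\[
t_j(y)=n-\tfrac1{24}-aj^2-yj.
\]
As $y$ runs through $I$, the number $t_j(y)+\frac1{24}$ decreases from $s_j+j$ to $s_j-2j$. Define
\[
g(\zeta,t)=\zeta\left(\zeta^2b'''(t)-2\gamma\zeta\,b''(t)+\gamma^2b'(t)\right),\qquad g_j(y)=g(j,t_j(y)).
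\]
For a continuous function $\phi$ on $I$, write
\[
\langle\phi\rangle=\int_{-1}^1\int_{-1/2}^{1/2}(1-|v|)e^{\gamma v}\phi(m+u+v)\dd u\dd v.
\]
This is a positive linear functional with $\langle1\rangle\ge1$.

\begin{lemma}\label{lem:smooth}
Let $0\le\gamma\le0.14$, and let $J\ge1$ satisfy $s_J-2J\ge1$. Then
\[
|C_j-\langle g_j\rangle|\le8.04\,E(s_j+j)\quad(1\le j\le J),\qquad
\sum_{j>J}|C_j|\le2p(s_{J+1}+J+1).
\]
\end{lemma}

\begin{proof}
Put
\[
f(y)=b\left(t_j(y-\tfrac12)\right)-b\left(t_j(y+\tfrac12)\right)=\int_{-1/2}^{1/2}j\,b'(t_j(y+u))\dd u
\]
and $h(v)=e^{\gamma v}f(m+v)$. Replacing each $p(r)$ in $C_j$ by $b(r-\frac1{24})$ produces
\[
h(-1)-2h(0)+h(1)=\int_{-1}^1(1-|v|)h''(v)\dd v=\langle g_j\rangle.
\]
For $j\le J$, the four arguments of $p$ lie in $[1,s_j+j]$. Moreover $s_j+j\ge7$, since $s\ge72$ and $s_j+j\ge3j+1$. The absolute values of the four coefficients have sum $4+4\cosh\gamma<8.04$. Lemma~\ref{lem:p} now gives the first bound.

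Since $p$ is nondecreasing and $e^{\pm\gamma}\le2$, we have $|C_j|\le2(p(s_j+j)-p(s_j-2j))$. By \eqref{eq:steps}, $s_j-2j\ge s_{j+1}+j+1$. The second bound follows by telescoping.
\end{proof}

\section{The case \texorpdfstring{$n\ge993$ and $5a+m\le\frac53\sqrt n$}{of small 5a+m}}\label{sec:central}

We first bound a partial theta function from below. We then show that, for a suitable $\gamma$, the alternating sum of the $g_j(y)$ is close to a multiple of this function.

Both parts use the following consequence of the residue theorem. Let $\Phi$ be entire and real on the real axis, and let $\Gamma$ be a path from $0$ to a positive integer $J$ through the upper half-plane. Since $\pi/\cos\pi\xi$ has residue $(-1)^j$ at $\xi=j-\frac12$, integration over $\Gamma$ and its mirror image gives
\begin{equation}\label{eq:residue}
\sum_{j=1}^J(-1)^j\Phi\left(j-\tfrac12\right)=-\Im\int_\Gamma\frac{\Phi(\xi)}{\cos\pi\xi}\dd\xi.
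\end{equation}

\subsection{A lower bound for a partial theta function}

For $\tau>0$ and real $\sigma$, define
\[
Q(\tau,\sigma)=\sum_{j\ge1}(-1)^jj\left(j-\tfrac12\right)^2w_j,\qquad w_j=e^{-\tau(j-1/2)^2-\sigma(j-1/2)}.
\]

\begin{lemma}\label{lem:side}
For $0<\tau\le0.54$, we have $Q(\tau,0)\ge\frac1{20}+\frac23\tau^2$.
\end{lemma}

\begin{proof}
Let $H=\pi/(2\tau)>2.9$. Apply \eqref{eq:residue} to $\Phi(\xi)=(\xi+\frac12)\xi^2e^{-\tau\xi^2}$ and the polygonal path through $0$, $iH$, $J+iH$, $J$, and let $J\to\infty$. The contribution of the last side tends to zero.

We have $\int_0^\infty v^2/\cosh(\pi v)\dd v=\frac18$ and $\int_0^\infty v^4/\cosh(\pi v)\dd v=\frac5{32}$. Hence the first side contributes
\[
\frac12\int_0^H\frac{v^2e^{\tau v^2}}{\cosh\pi v}\dd v\ge\frac1{16}+\frac{5\tau}{64}-\int_H^\infty v^2(1+\tau v^2)e^{-\pi v}\dd v.
\]
The last integral is less than $0.003$, and it is less than $10^{-5}$ if $\tau\le0.25$.

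On the horizontal side $\xi=u+iH$, the choice of $H$ gives
\[
\frac{e^{-\tau\xi^2}}{\cos\pi\xi}=\frac{2e^{-\pi H/2}e^{-\tau u^2}}{1+e^{2\pi i\xi}}.
\]
There we have $|(\xi+\frac12)\xi^2|\le1.2H^3e^{3u^2/(2H^2)}$, and $\tau\ge4.5/H^2$. Replacing the denominator by $1$ therefore changes the integral by at most $2H^4e^{-5\pi H/2}<10^{-6}$. After this replacement the side contributes
\[
R=2e^{-\pi H/2}\int_0^\infty(H^3-3Hu^2-Hu)e^{-\tau u^2}\dd u.
\]
Evaluating the integral, we find
\[
\frac R{\tau^2}=\frac{4\sqrt2}{\pi^2}e^{-\pi H/2}H^{9/2}\left(H-\frac3\pi-\frac{\sqrt2}{\pi\sqrt H}\right).
\]
This is a positive log-concave function of $H>2.9$, so its minimum on any closed interval is attained at an endpoint. Its values at $\tau=0.2,\ 0.25,\ 0.54$ exceed $0.18,\ 0.59,\ 1.2$, respectively. Thus $R\ge\ell\tau^2$, where $\ell=0,\ 0.18,\ 0.59$ on the intervals $(0,0.2]$, $[0.2,0.25]$, $[0.25,0.54]$, respectively.

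It remains to observe that $\frac1{80}+\frac{5\tau}{64}-(\frac23-\ell)\tau^2$ exceeds $0.001$ on the first two intervals and $0.01$ on the third.
\end{proof}

\begin{proposition}\label{prop:Q}
If $\tau>0$, $\sigma\ge0$ and $4\tau+\sigma\le\log\frac{17}2$, then $Q(\tau,\sigma)\ge\min(q_1(\tau),q_2(\tau))$, where
\[
q_1(\tau)=\tfrac1{20}+\tfrac23\tau^2,\qquad q_2(\tau)=0.0275+0.233\tau+0.55\tau^2.
\]
\end{proposition}

\begin{proof}
The hypotheses give $\tau<0.54$, so $Q\ge q_1$ on the side $\sigma=0$ by Lemma~\ref{lem:side}.

Consider the side $4\tau+\sigma=\log\frac{17}2$, and write $r=\frac2{17}$. There
\[
w_2=r^{3/2}e^{15\tau/4},\qquad \frac{w_{j+1}}{w_j}=re^{-2(j-2)\tau}.
\]
The terms of $Q$ with $j\ge6$ decrease in absolute value, so their sum is positive. Hence
\begin{align*}
Q&\ge\tfrac14(-w_1+18w_2-75w_3+196w_4-405w_5)\\
&\ge\tfrac14w_2\left(18-75r-e^{-2\tau}\left(r^{-1}-196r^2+405r^3\right)\right)\\
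&\ge0.09257e^{15\tau/4}-0.06504e^{7\tau/4}\ge q_2(\tau).
\end{align*}
The last step is a comparison of Taylor coefficients.

Now fix $\tau_0>0$ and $\eta>0$, and consider $Q-\eta\tau$ on the triangle $\tau\ge\tau_0$, $\sigma\ge0$, $4\tau+\sigma\le\log\frac{17}2$. Suppose that its minimum is attained at a point on neither of the two sides above. From that point we may increase $\tau$, and move $\sigma$ in both directions, without leaving the triangle. Thus $\partial_\tau Q\ge\eta$ and $\partial_\sigma^2Q\ge0$ there. This is impossible, because termwise differentiation gives
\[
\partial_\tau Q+\partial_\sigma^2Q=0.
\]
Letting $\eta\to0$, we see that the minimum of $Q$ on the triangle is attained on one of the two sides. Since $q_1$ and $q_2$ increase, $Q(\tau_0,\sigma)\ge\min(q_1(\tau_0),q_2(\tau_0))$.
\end{proof}

\subsection{Comparison with an exponential}

For real $T\ge966$, put
\begin{equation}\label{eq:parameters}
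\beta=\beta_3(T),\qquad\delta=\beta_2(T),\qquad\gamma=\frac\delta2,\qquad\eps=\frac1{2T\beta}.
\end{equation}
By \eqref{eq:size}, $T\beta\ge\sqrt{cT}-\frac{11}4>37$. By \eqref{eq:ode}, $c/\delta=T\beta+\frac92$. By \eqref{eq:quad}, $\beta\ge2c\eps/(1+11\eps)$. With \eqref{eq:gap}, these facts give
\begin{equation}\label{eq:numbers}
\eps<\frac1{74},\qquad 2.8\,\eps<\beta<\delta<0.04,\qquad\delta\le(1+\eps)\beta,\qquad\beta\sqrt T>1.19.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\xi,x\in\mathbb C$ with $\Re x\ge0$. Put $\rho=|\xi|$, $X=\beta x$, and
\[
K=\exp\left(-(1-2\eps)\Re X+\tfrac12\eps|X|^2\right).
\]
Then
\begin{multline*}
\left|\frac{g(\xi+\frac12,T-x)}{b'''(T)}-\left(\xi+\tfrac12\right)\xi^2e^{-X}\right|\\
\le\left(\rho+\tfrac12\right)K\left[\rho^2\min\left(1,\frac{\eps|X|^2}2\right)+\frac\eps4+\eps|X|\left(\rho+0.035+0.51\frac{|x|}T\right)\right].
\end{multline*}
\end{lemma}

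\begin{proof}
Let $r_i=T+z_{3,i}>T$. By \eqref{eq:product}, $b'''(T-x)=b'''(T)\Pi$, where $\Pi=\prod_i(1-x/r_i)$. Let $\Pi_i$ be this product with the $i$th factor omitted. By \eqref{eq:gap},
\begin{equation}\label{eq:powersums}
\sum_i\frac1{r_i}=\beta,\qquad\sum_i\frac1{r_i^2}=-\beta_3'(T)\le\frac\beta{2T}=\eps\beta^2.
\end{equation}

\medskip\noindent\textbf{Step 1: the products.}
For complex $v$ we have $|1-v|^2=1-2\Re v+|v|^2\le\exp(-2\Re v+|v|^2)$. Since $1/r_i<2\eps\beta$, it follows from \eqref{eq:powersums} that
\begin{equation}\label{eq:PiK}
|\Pi|\le K,\qquad|\Pi_i|\le K.
\end{equation}
Next,
\[
\frac{\mathrm d}{\mathrm dx}\left(e^{\beta x}\Pi\right)=-xe^{\beta x}\sum_i\frac{\Pi_i}{r_i^2}.
\]
We integrate along the segment from $0$ to $x$ and use \eqref{eq:PiK} at each point. This gives $|e^X\Pi-1|\le e^{2\eps\Re X}(e^{\eps|X|^2/2}-1)$, and hence
\begin{equation}\label{eq:Piexp}
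|\Pi-e^{-X}|\le K\left(1-e^{-\eps|X|^2/2}\right)\le K\min\left(1,\tfrac12\eps|X|^2\right).
\end{equation}

\medskip\noindent\textbf{Step 2: an exact formula for $g$.}
Equation \eqref{eq:ode} with $r=2$ gives
\[
\frac{c\,b''(T-x)}{b'''(T)}=(T-x)\sum_i\frac{\Pi_i}{r_i}+\frac92\Pi.
\]
Using $c/\delta=T\beta+\frac92$ and $\Pi=(1-x/r_i)\Pi_i$, we rewrite this as
\begin{equation}\label{eq:b2}
\frac{\delta\,b''(T-x)}{b'''(T)}=\Pi-x\sum_i\omega_i\Pi_i,\qquad\omega_i=\frac\delta c\left(\frac1{r_i}-\frac T{r_i^2}\right)>0.
\end{equation}
Let $\omega=\sum_i\omega_i$. Differentiating \eqref{eq:b2} at $x=0$ shows that $\omega=\delta-\beta$. Thus \eqref{eq:powersums} and \eqref{eq:gap} give
\begin{equation}\label{eq:omega}
\frac{\delta\beta}{2c}\le\omega\le\frac1{2T}.
\end{equation}
Equation \eqref{eq:ode} with $r=1$ now yields
\[
\frac{\delta^2b'(T-x)}{b'''(T)}=\left(1-\vartheta(T)-\frac{\delta^2x}c\right)\Pi-\frac{7\delta x}{2c}\sum_i\omega_i\Pi_i,
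\]
where the constant $1-\vartheta(T)$ is identified by setting $x=0$. Put $\kappa=\delta^2/(4c\omega)$, so that $\frac{\delta^2}{4c}\Pi=\kappa\sum_i\omega_i(1-x/r_i)\Pi_i$. Substitution into the definition of $g$ gives
\begin{equation}\label{eq:gexact}
\frac{g(\xi+\frac12,T-x)}{b'''(T)}=\left(\xi+\tfrac12\right)\left[\left(\xi^2-\frac{\vartheta(T)}4\right)\Pi+x\sum_i\omega_i\Pi_i\left(\xi+\frac12-\frac{7\delta}{8c}-\kappa+\frac{\kappa x}{r_i}\right)\right].
\end{equation}

\medskip\noindent\textbf{Step 3: the constants.}
By \eqref{eq:quad}, \eqref{eq:omega} and \eqref{eq:numbers},
\[
\frac12-\frac{9\delta}{4c}\le\frac{\delta^2T}{2c}\le\kappa\le\frac\delta{2\beta}<0.51.
\]
Since $\delta<0.04$, it follows that $|\frac12-\frac{7\delta}{8c}-\kappa|<0.035$. We also have $|x|\omega\le\eps|X|$ by \eqref{eq:omega}, and $0<\vartheta(T)\le\eps$ by \eqref{eq:theta}. Inserting these bounds, \eqref{eq:PiK} and \eqref{eq:Piexp} into \eqref{eq:gexact} proves the lemma.
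\end{proof}

\subsection{Positivity of \texorpdfstring{$S(\gamma)$}{S}}

\begin{theorem}\label{thm:central}
If $n\ge993$ and $5a+m\le\frac53\sqrt n$, then $S(\gamma)>0$ for some $\gamma$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the parameters.}
Take
\[
T=n-\frac1{24}-\frac a4-\frac m2+\frac34\ge n-\frac56\sqrt n\ge966,
\]
and define $\beta,\delta,\gamma,\eps$ by \eqref{eq:parameters}. For $y\in I$, put
\[
d=\tfrac12\left(y-m+\tfrac32\right)\in\left[0,\tfrac32\right],\qquad x_y(\xi)=a\xi^2+(a+y)\xi+d.
\]
Then $t_j(y)=T-x_y(j-\frac12)$. Moreover
\[
\beta x_y(\xi)=\tau\xi^2+\sigma\xi+\beta d,\qquad\text{where }\tau=a\beta,\quad\sigma=(a+y)\beta>0.
\]
By \eqref{eq:size}, $\beta\sqrt n\le\sqrt{cn/T}<1.31$. Hence \eqref{eq:quad} gives
\[
\beta^2(\sqrt n+0.9)^2\le\beta^2T+\beta^2(2.64\sqrt n+0.81)\le\beta^2T+5\beta\le c.
\]
Together with \eqref{eq:numbers}, this shows that
\begin{equation}\label{eq:triangle}
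4\tau+\sigma\le\tfrac53\beta(\sqrt n+0.9)\le\tfrac53\sqrt c<\log\tfrac{17}2,\qquad\eps\le\min\left(\frac1{74},\frac\tau7\right).
\end{equation}

Let $J$ be the largest integer with $x_{m+3/2}(J)\le T$. We have $J\ge9$, because
\[
x_{m+3/2}(9)=90a+9m+15\le30\sqrt n+15\le n-\tfrac56\sqrt n.
\]
For $y\in I$ we have $aJ+a+y\ge10a-\frac32\ge4(a+3.15)$, and so
\[
\frac{x_{m+3/2}(J+1)}{J+1}\le(aJ+a+y)+a+3.15\le\frac54\cdot\frac{x_y(J)-d}J.
\]
The number $x_{m+3/2}(J+1)$ exceeds both $T$ and $a(J+1)^2$, hence also $(J+1)\sqrt{aT}$. Using $T\beta>37$ and $\beta\sqrt T>1.19$, we obtain
\begin{equation}\label{eq:cut}
0.72\,T\le x_y(J)\le T,\qquad\beta\bigl(x_y(J)-d\bigr)\ge\max(26.6,\,1.5J).
\end{equation}

\medskip\noindent\textbf{Step 2: the contour.}
Fix $y\in I$. With $x=x_y(\xi)$ and $X=\beta x$, let
\[
\Phi(\xi)=\frac{g(\xi+\frac12,T-x)}{b'''(T)}-\left(\xi+\tfrac12\right)\xi^2e^{-X}.
\]
Let $\alpha=\arcsin\frac35$. We take $\Gamma$ to be the segment from $0$ to $Je^{i\alpha}$, followed by the arc of $|\xi|=J$ from $Je^{i\alpha}$ to $J$.

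On the segment, $\Re(1+e^{2\pi i\xi})=1+e^{-3\phi/4}\cos\phi>0.877$, where $\phi=2\pi\Re\xi\ge0$. On the arc, either $\Im\xi\ge1$ or $|\Re\xi-J|\le\frac19$, and in both cases $|1+e^{2\pi i\xi}|>0.99$. Thus
\begin{equation}\label{eq:cos}
\frac1{|\cos\pi\xi|}\le2.281\,e^{-\pi\Im\xi}\qquad(\xi\in\Gamma).
\end{equation}
On $\Gamma$ we also have $\Re x\ge0$ and $|x|/T\le\min(1,\rho/9+0.002)$, where $\rho=|\xi|$. In particular $\eps|X|\le\frac12$. Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:Phi}
|\Phi(\xi)|\le\left(\rho+\tfrac12\right)K\left[\rho^2\min\left(1,\tfrac12\eps|X|^2\right)+\tfrac14\eps+\eps|X|(1.06\rho+0.04)\right],
\end{equation}
with $K\le\exp(-\frac{36}{37}\Re X+\frac14|X|)$.

\medskip\noindent\textbf{Step 3: the segment.}
Put $u=\tau\rho^2$ and $v=\sigma\rho+\beta d$. Since $\cos\alpha=0.8$ and $\cos2\alpha=0.28$, we have $\Re X\ge0.28u+0.8v$ and $|X|\le u+v$. Hence $K\le e^{-0.528v}$, and
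\[
K|X|\le u+0.7,\qquad K|X|^2\le u^2+\frac{v^2}{e^{0.528v}-1}\le u^2+2.34.
\]
For the second bound we used the Cauchy--Schwarz inequality and $\max_{w>0}w^2/(e^w-1)<0.65$. By \eqref{eq:cos} and \eqref{eq:Phi}, the integral of $|\Phi(\xi)/\cos\pi\xi|$ over the segment is at most
\[
2.281\,\eps\int_0^\infty\left(\rho+\tfrac12\right)\left[\rho^2\left(1.17+\tfrac12\tau^2\rho^4\right)+\tfrac14+(0.7+\tau\rho^2)(1.06\rho+0.04)\right]e^{-3\pi\rho/5}\dd\rho.
\]
The integral here is less than $1.209+1.347\tau+17.95\tau^2$. So the segment contributes at most
\[
\eps P(\tau),\qquad\text{where }P(\tau)=2.76+3.1\tau+41\tau^2.
\]

\medskip\noindent\textbf{Step 4: the arc and the tail of $Q$.}
Put $Y=\beta x_y(J)$. For $\xi=Je^{i\phi}$ with $0\le\phi\le\alpha$, we have $\Re X\ge Y\cos2\phi$ and $|X|\le Y$. Therefore $K\le\exp(-0.72Y(1-\frac53\sin\phi))$, and
\[
Ke^{-\pi\Im\xi}\le\max\left(e^{-0.72Y},e^{-0.6\pi J}\right).
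\]
Since $J\ge9$ and $\eps|X|\le\frac12$, the right side of \eqref{eq:Phi} is at most $1.12J^3K$. The arc has length less than $0.644J$. By \eqref{eq:cut}, $Y\ge26.6$ and $J\le Y/1.5$. So the arc contributes at most
\[
1.65\max\left((Y/1.5)^4e^{-0.72Y},\,J^4e^{-0.6\pi J}\right)<0.0008,
\]
the two expressions being largest at $Y=26.6$ and $J=9$.

For real $\xi\ge J$, \eqref{eq:cut} gives $\beta x_y(\xi)\ge\max(26.6,1.5\xi)\ge13.3+0.75\xi$. Hence
\[
\sum_{j>J}j\left(j-\tfrac12\right)^2e^{-\beta x_y(j-1/2)}\le e^{-13.3}\sum_{j\ge1}j^3e^{-0.75(j-1/2)}<0.0001.
\]

\medskip\noindent\textbf{Step 5: the smooth sum.}
Steps 3 and 4 and \eqref{eq:residue} show that
\[
\frac1{b'''(T)}\sum_{j=1}^J(-1)^jg_j(y)\ge e^{-\beta d}Q(\tau,\sigma)-\eps P(\tau)-0.0009.
\]
Here $e^{-\beta d}>0.94$, and Proposition~\ref{prop:Q} applies by \eqref{eq:triangle}. From $\eps\le\frac1{74}$ we get
\begin{align*}
0.94\,q_1(\tau)-\eps P(\tau)&\ge0.0097-0.0419\tau+0.0725\tau^2>0.0035&&(\tau>0),\\
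0.94\,q_2(\tau)-\eps P(\tau)&\ge-0.01145+0.177\tau-0.038\tau^2>0.0035&&(0.095\le\tau\le0.54).
\end{align*}
For $\tau\le0.095$, the bound $\eps\le\tau/7$ gives $\eps P(\tau)\le0.49\tau$, and so
\[
0.94\,q_2(\tau)-\eps P(\tau)\ge0.02585-0.271\tau+0.517\tau^2>0.0035.
\]
We conclude that
\begin{equation}\label{eq:smoothsum}
\sum_{j=1}^J(-1)^jg_j(y)>\frac{b'''(T)}{400}\qquad(y\in I).
\end{equation}

\medskip\noindent\textbf{Step 6: return to the partition function.}
Since $t_J(m+\frac32)>0$, we have $s_J-2J\ge1$, and Lemma~\ref{lem:smooth} applies. We have $J\le\sqrt T$ and $s_j+j\le T$ for all $j$. By \eqref{eq:cut},
\[
s_{J+1}+J+1=T+\tfrac1{24}-x_{m-3/2}\left(J+\tfrac12\right)\le0.28\,T.
\]
Thus \eqref{eq:smoothsum} and Lemmas~\ref{lem:p} and~\ref{lem:smooth} give
\[
S(\gamma)\ge\frac{b'''(T)}{400}-8.04\sqrt T\,E(T)-2p(\lfloor0.28T\rfloor)\ge\frac{b'''(T)}{400}-2e^{1.06\sqrt{cT}}.
\]
By \eqref{eq:b}, \eqref{eq:gap} and \eqref{eq:numbers}, $b'''(T)\ge\beta^3b(T)\ge e^{2\sqrt{cT}}/(8T^{5/2})$. Since $16T^{5/2}e^{-0.94\sqrt{cT}}<10^{-7}$ for $T\ge966$, it follows that $S(\gamma)>0$.
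\end{proof}

\section{The case \texorpdfstring{$5a+m\ge\max(\frac{105}2,\frac53\sqrt n)$}{of large 5a+m}}\label{sec:outer}

In this section we assume that $5a+m\ge\max(\frac{105}2,\frac53\sqrt n)$. We show that the smooth terms with $j\ge2$ have a nonnegative alternating sum, and that the term $j=1$ absorbs the errors.

The condition $5a+m\ge\frac{105}2$ is the same as $5k+m\ge55$. It implies $3k+m\ge33$, so \eqref{eq:steps} gives
\begin{equation}\label{eq:drops}
s_2\le s-31,\qquad s_{j+1}\le s_j-52\quad(j\ge2).
\end{equation}
Let $J$ now be the largest integer with $s_J-2J\ge1$. By \eqref{eq:drops} and the maximality of $J$,
\begin{equation}\label{eq:J}
1\le J\le\frac{s+72}{54},\qquad s_{J+1}+J+1\le3J+3.
\end{equation}

\subsection{Pairing consecutive terms}

Since $b''=\beta_1b'$ and $b'''=(1-\vartheta)\beta_1^2b'$, we can write
\begin{equation}\label{eq:gform}
g(j,t)=j\,b'(t)\left[(j\beta_1(t)-\gamma)^2-j^2\vartheta(t)\beta_1(t)^2\right]\qquad(t>0).
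\end{equation}

\begin{lemma}\label{lem:pair}
If $0\le\gamma\le\beta_1(s-29)$, then $\sum_{j=2}^J(-1)^jg_j(y)\ge0$ for all $y\in I$.
\end{lemma}

\begin{proof}
It suffices to show that $g_2(y),\dots,g_J(y)$ are positive and decreasing. Let $2\le j\le J$ and $t=t_j(y)$. Then $0<t\le s-29$, so $\eta=\gamma/\beta_1(t)$ lies in $[0,1]$. Since $j\le2(j-\eta)$, \eqref{eq:gform} gives
\begin{equation}\label{eq:gtwo}
1-4\vartheta(t)\le\frac{g_j(y)}{j(j-\eta)^2b'(t)\beta_1(t)^2}\le1.
\end{equation}
As $\vartheta\le\frac29$, this proves $g_j(y)>0$.

Now let $j<J$. Put $t'=t_{j+1}(y)$ and $\theta=\beta_1(t)/\beta_1(t')\in(0,1)$. At $t'$ the number $\eta$ is replaced by $\theta\eta$, and
\[
\frac{j+1-\theta\eta}{j-\eta}\le\frac{j+1-\theta}{j-1}\le3-\theta\le\frac2{\sqrt\theta}.
\]
With $\Psi=b'\beta_1^3$, we obtain from \eqref{eq:gtwo}
\begin{equation}\label{eq:ratio}
\frac{g_{j+1}(y)}{g_j(y)}\le\frac6{1-4\vartheta(t)}\cdot\frac{\Psi(t')}{\Psi(t)}.
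\end{equation}
By Lemma~\ref{lem:beta},
\[
(\log\Psi)'(v)=\beta_1(v)(1-3\vartheta(v))\ge\max\left(\frac{\beta_1(v)}3,\psi(v)\right),\qquad\psi(v)=\sqrt{\frac cv}-\frac{13}{4v}.
\]
The function $\psi$ decreases for $v\ge26$, and $\beta_1(26)/3>0.06>\psi(400)>0.056$. Therefore
\begin{equation}\label{eq:rate}
(\log\Psi)'(v)\ge\psi(V)\qquad\text{whenever }0<v\le V\text{ and }V\ge400.
\end{equation}
Let $w=\max(31.5,\sqrt n)$. Then $t\le w^2$ and
\[
t-t'\ge5a+m-\tfrac32\ge\tfrac53w-\tfrac32\ge51.
\]
Also $\vartheta(t)\le1/(2\sqrt{ct}-\frac72)$, by \eqref{eq:size} and \eqref{eq:theta}.

If $t\le400$, then $t\ge51$ gives $6/(1-4\vartheta(t))<8.3$. On the other hand, \eqref{eq:rate} gives $\Psi(t)/\Psi(t')\ge e^{51\cdot0.056}>17$.

If $t>400$, then $6/(1-4\vartheta(t))<6.6$. In this case \eqref{eq:rate} with $V=w^2$ gives
\[
\log\frac{\Psi(t)}{\Psi(t')}\ge\left(\frac53-\frac3{2w}\right)\left(\sqrt c-\frac{13}{4w}\right)>1.9>\log6.6.
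\]
In both cases the right side of \eqref{eq:ratio} is less than $1$.
\end{proof}

\subsection{Positivity of \texorpdfstring{$S(\gamma)$}{S}}

\begin{theorem}\label{thm:outer}
If $s\ge72$ and $5a+m\ge\max(\frac{105}2,\frac53\sqrt n)$, then $S(\gamma)>0$ for some $\gamma$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the main term for $s\ge100$.}
Take $\gamma=\beta_1(t_1(m))=\beta_1(s-\frac{13}{24})$. Then $0<\gamma<0.13$ and $\gamma\le\beta_1(s-29)$. By Lemmas~\ref{lem:smooth} and~\ref{lem:pair} and \eqref{eq:J},
\begin{equation}\label{eq:Slarge}
S(\gamma)\ge\langle-g_1\rangle-8.04\sum_{j=1}^JE(s_j+j)-2p(3J+3).
\end{equation}
Let $y\in I$ and $t=t_1(y)$. Then $|t-t_1(m)|\le\frac32$ and $t\ge s-2.05\ge97.95$. By \eqref{eq:size},
\[
\sqrt t\,\beta_0(t)>1.156,\qquad\sqrt t\,\beta_1(t)>1.1057,\qquad\sqrt t\,\beta_2(t)>1.0552.
\]
Hence $b'(t)=\beta_0(t)b(t)>0.16\,t^{-3/2}e^{2\sqrt{ct}}$. By \eqref{eq:theta}, we also have $\vartheta(t)\beta_1(t)^2>0.3921\,t^{-3/2}$. Moreover, \eqref{eq:gap} and \eqref{eq:size} give $|\beta_1'(v)|\le\frac12\sqrt c\,v^{-3/2}$, so
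\[
(\beta_1(t)-\gamma)^2\le\frac{9c}{16(t-\frac32)^3}<t^{-3}<0.0011\,t^{-3/2}.
\]
Thus \eqref{eq:gform} yields $-g_1(y)>e^{2\sqrt{ct}}/(16t^3)$. The last expression increases with $t$, and so
\begin{equation}\label{eq:mainterm}
\langle-g_1\rangle\ge\frac{e^{2\sqrt{c(s-2.05)}}}{16(s-2.05)^3}.
\end{equation}

\medskip\noindent\textbf{Step 2: the errors for $s\ge100$.}
We claim that
\[
\sum_{j=1}^JE(s_j+j)\le\left(\frac s{80}\right)^2E(s+1).
\]
For $s\ge180$, this follows from \eqref{eq:J}, which gives $J\le(s/80)^2$. For $s<180$, the numbers $s_j+j$ lie in $[7,180]$ and decrease by at least $30$ at each step. On this interval $(\log E)'\ge0.04$. Hence the sum is at most $E(s+1)/(1-e^{-1.2})<1.5E(s+1)$, and the claim follows.

By \eqref{eq:J}, $3J+3\le0.126s$. So Lemma~\ref{lem:p} gives
\[
2p(3J+3)\le18.4\,e^{-0.29\sqrt{cs}}E(s)<0.45\,E(s).
\]
The two error terms in \eqref{eq:Slarge} therefore have sum at most $s^2E(s+1)/750$.

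At $s=100$ this bound is less than $6600$, while the right side of \eqref{eq:mainterm} exceeds $7000$. The quotient of the latter by the former has logarithmic derivative at least
\[
\frac12\sqrt{\frac cs}-\frac3{s-2.05}-\frac2s>0\qquad(s\ge100).
\]
Hence $S(\gamma)>0$ for all $s\ge100$.

\medskip\noindent\textbf{Step 3: the range $72\le s\le99$ with $s\ne73$.}
Let $D(r)=p(r)-p(r-1)$, and take $e^\gamma=D(s+1)/D(s)$. Then
\[
-C_1=\Omega(s):=D(s)-\frac{D(s-1)D(s+1)}{D(s)}.
\]
The values $p(70),\dots,p(100)$ give the following table.
\begin{center}\small
\begin{tabular}{c*{10}{r}}
\toprule
$s$&72&73&74&75&76&77&78&79&80&81\\
$\lfloor\Omega(s)\rfloor$&1094&36&1284&144&1525&233&1853&364&2197&582\\
\midrule
$s$&82&83&84&85&86&87&88&89&90&91\\
$\lfloor\Omega(s)\rfloor$&2612&804&3171&1099&3767&1536&4502&2008&5446&2621\\
\midrule
$s$&92&93&94&95&96&97&98&99&&\\
$\lfloor\Omega(s)\rfloor$&6498&3461&7771&4415&9389&5612&11221&7188&&\\
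\bottomrule
\end{tabular}
\end{center}
Since $\Omega>0$, the ratio $D(s+1)/D(s)>1$ decreases in this range. It is less than $1.14$ at $s=72$ and less than $1.13$ at $s=91$. By \eqref{eq:size}, $\beta_1(61)>0.135>\log1.14$ and $\beta_1(70)>0.128>\log1.13$. Thus $0<\gamma\le\min(0.14,\beta_1(s-29))$, and Lemmas~\ref{lem:smooth} and~\ref{lem:pair} give
\[
S(\gamma)\ge\Omega(s)-L,\qquad L=8.04\sum_{j=2}^JE(s_j+j)+2p(s_{J+1}+J+1).
\]
By \eqref{eq:J} we have $J\le3$. By \eqref{eq:drops}, $s_3+3\le s-80$ and $s_4+4<0$. Consequently
\[
L\le\begin{cases}
2p(6)=22,&J=1,\\
8.04\,E(s-29)+2p(\min(9,s-80)),&J=2,\\
8.04\,E(s-29)+8.04\,E(19),&J=3.
\end{cases}
\]
Here $2p(9)=60$ and $8.04E(19)<15$, and $J=3$ requires $s\ge90$. It follows that $L$ is less than $132$, $176$, $345$, $720$ for $s\le75$, $79$, $86$, $99$, respectively. Comparison with the table gives $S(\gamma)>0$ unless $s=73$.

\medskip\noindent\textbf{Step 4: the value $s=73$.}
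We keep the choice of Step 3, so that $e^\gamma=903811/792906$. Now $s_2\le42$ and $s_3+3<0$. If $s_2\le27$, then
\[
L\le\max(22,\,8.04E(29))<35<\Omega(73).
\]
For $s_2=28,29,\dots,42$, we evaluate $C_2$ from its definition. To within $1$, the values are
\[
72,\ 87,\ 97,\ 114,\ 135,\ 152,\ 179,\ 208,\ 233,\ 271,\ 317,\ 357,\ 409,\ 474,\ 536.
\]
Hence $S(\gamma)=\Omega(73)+C_2>0$ in these cases as well.
\end{proof}

\section{Proof of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By \eqref{eq:gf}, $A_k(m,n)$ is even in $m$, so we may take $m\ge0$. The hypotheses then say that $s\ge72$, and that $n\ge993$ or $5a+m\ge\frac{105}2$. Note that, for an integer $n$, the inequality $\frac53\sqrt n\ge\frac{105}2$ is equivalent to $n\ge993$.

If $5a+m\le\frac53\sqrt n$, either alternative gives $n\ge993$, and Theorem~\ref{thm:central} applies. If $5a+m>\frac53\sqrt n$, either alternative gives $5a+m\ge\frac{105}2$, and Theorem~\ref{thm:outer} applies. In both cases Lemma~\ref{lem:criterion} yields \eqref{eq:main}.
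\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
Let $0\le m\le n-k-1$, so that $s\ge2$.

Suppose first that $s\ge72$. Then Theorem~\ref{thm:strict} applies at each of $0,1,\dots,m$. It shows that $A_k(0,n),\dots,A_k(m,n)$ are positive, that $A_k(1,n)<A_k(0,n)$, and that $A_k(i+1,n)/A_k(i,n)$ decreases for $0\le i\le m$. Hence $A_k(m,n)>A_k(m+1,n)$.

Now let $2\le s\le71$. Either $k\ge11$, or $k\le10$ and $m=n-k+1-s\ge913$. In both cases $5k+m\ge55$, so \eqref{eq:drops} holds and $s_3<0$. With $D_2(s)=p(s)-2p(s-1)+p(s-2)$, formula \eqref{eq:coeff} gives
\begin{align*}
A_k(m,n)-A_k(m+1,n)&=D_2(s)-\bigl(p(s_2)-2p(s_2-2)+p(s_2-4)\bigr)\\
&\ge D_2(s)-p(s-31).
\end{align*}
The values $p(0),\dots,p(71)$ show that $D_2$ is nonnegative on $[2,30]$ and increasing on $[31,71]$, and that
\begin{align*}
D_2(31)&=199>176=p(15),& D_2(47)&=2772>2436=p(26),\\
D_2(58)&=13735>12310=p(34),& D_2(66)&=40034>37338=p(40).
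\end{align*}
Therefore $D_2(s)\ge p(s-31)$ for $2\le s\le71$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For $k\le2$, Conjecture~\ref{conj:lc} follows from Theorem~\ref{thm:MSZ}. The case $k=2$ of Conjecture~\ref{conj:uni} is \cite[Theorem~1.6]{BMR}. Let $k\ge3$. If $k\ge11$ or $n\ge993$, the two conjectures follow from Theorems~\ref{thm:strict} and~\ref{thm:uni}. The remaining pairs satisfy $k\le10$ and $n\le992$, and are covered by Zhou's verification \cite[Section~1.2]{Zhou}.
\end{proof}

\end{document}
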